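\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\BR}{\mathbb R}
\newcommand{\BL}{\mathbb L}
\newcommand{\BM}{\mathbb M}
\newcommand{\FF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\numberwithin{equation}{section}

\begin{document}
\title{Systems of quasi-variational inequalities and reflected BSDEs without quasi-monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
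We solve systems of BSDEs with oblique reflection whose generator is merely continuous. The filtration is arbitrary, and neither monotonicity nor a Markov structure is assumed. For square-integrable data the generator may depend on the whole matrix $z$, with linear growth. As a special case we obtain the Lepeltier--San Mart\'in existence theorem in every dimension. We also solve the corresponding elliptic system with measure data, for semi-Dirichlet operators with absolutely continuous resolvent. Two examples show that our structural assumptions cannot be omitted.
\end{abstract}
\noindent{\small\bf Mathematics Subject Classification (2020):} 60H10, 60J45, 35J87.

\section{Introduction}

Let $L$ be the operator associated with a transient regular semi-Dirichlet form on $L^2(E;m)$. Given functions $f^j$, $h_{j,i}$, smooth measures $\mu^j$ and sets $A_j\subset\{1,\dots,N\}\setminus\{j\}$, put
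\[
H^j(\cdot,y)=\max_{i\in A_j}h_{j,i}(\cdot,y^i),\qquad \max\emptyset=-\infty .
\]
We look for functions $u^j$ and positive smooth measures $\nu^j$, $j=1,\dots,N$, such that
\begin{equation}\label{qvi}
\left\{\begin{array}{l}
-Lu^j=f^j(\cdot,u)+\mu^j+\nu^j,\medskip\\
u^j\ge H^j(\cdot,u),\qquad \int_E(u^j-H^j(\cdot,u))\,d\nu^j=0 .
\end{array}\right.
\end{equation}
The probabilistic counterpart of \eqref{qvi} is the system of backward stochastic differential equations (BSDEs) with oblique reflection
\begin{equation}\label{rbsde}
\left\{\begin{array}{l}
Y_t=\xi+\int_t^Tf(r,Y_r)\,dr+\int_t^TdV_r+\int_t^TdK_r-\int_t^TdM_r,\quad t\le T,\medskip\\
Y_t\ge H(t,Y_t),\quad t<T,\qquad
\int_0^T(Y^j_{t-}-H^j(t-,Y_{t-}))\,dK^j_t=0 .
\end{array}\right.
\end{equation}
In the switching problem $h_{j,i}(\cdot,a)=a-c_{j,i}$, where $c_{j,i}$ is the cost of passing from mode $j$ to mode $i$ (see \cite{HZ,HT}).

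Klimsiak \cite[Theorems 3.11 and 5.8]{K} solved both systems between a subsolution and a supersolution. He assumed that $f$ is quasi-monotone: $f^j$ is nonincreasing in $y^j$ and nondecreasing in the other variables. His proof, a monotone iteration, depends on this.

Without monotonicity, the following is known for switching obstacles and Brownian noise. Lipschitz generators for which $f^j$ depends only on $y$ and the $j$th row of $z$ are treated in \cite{CEK}; see \cite{HMN} for the related parabolic systems. Dependence on the whole of $z$ is allowed by De Angelis, Ferrari and Hamad\`ene \cite{DFH} and by Chassagneux and Richou \cite{CR}. They work in a Markovian setting, under a domination condition on the transition laws, and the non-Markovian problem is left open in \cite{DFH}. The non-Markovian results of \cite{CR} need a smooth domain and a Lipschitz generator.

The difficulty is present even without reflection. For $N=1$, continuity and linear growth of the generator suffice for existence \cite{LSM}. For $N\ge2$, the results known to us require a Markov-type structure \cite{HLP,HSW,HM}, or quantitative or structural conditions on the generator, as in \cite{Ha}. Otherwise only weak solutions, on an enlarged probability space, are available \cite{BER}.

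In this paper we remove quasi-monotonicity from both theorems of \cite{K}. We keep only continuity of $f$ and a natural form of the sub- and supersolution condition.

Our main tool, proved in Section \ref{sec2}, is a selection theorem. A sequence of approximate solutions of a BSDE need not have a convergent subsequence. However, approximate solutions can be pasted together after any given time and then continued backwards. We show that this property alone yields a convergent sequence on the original probability space. Shrinking sets of continuation values is a familiar device in dynamic games (see \cite{HRR}), and a transfinite version of it was recently used by Wang \cite{W} for quadratic systems arising in a two-player game. We shrink sets of finite-dimensional sections of paths instead, and conclude by a Mittag-Leffler argument.

In Section \ref{sec3} we solve \eqref{rbsde} for an arbitrary filtration, an arbitrary stopping time $T$ and integrable data (Theorem \ref{thA}). We assume either that the $h_{j,i}$ are nonexpansive, as in every switching problem, or that they satisfy the no-loop condition of \cite{HZ}. Theorem \ref{thB} treats continuous generators $f(t,y,z)$ of linear growth. It settles the non-Markovian existence problem of \cite{DFH}, and to our knowledge it is new even without reflection. Example \ref{ex1} shows that there may be no solution if loops occur and the Lipschitz constant $1$ is replaced by $1+\eta$.

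In Section \ref{sec4} we solve \eqref{qvi} for all nondecreasing continuous $h_{j,i}$, with no condition on loops, provided the resolvent of $L$ is absolutely continuous (Theorem \ref{thC}). Example \ref{ex2} shows that this proviso cannot be dropped. Thus neither theorem of \cite{K} stays true if quasi-monotonicity is simply deleted. We make no claim of uniqueness or minimality of solutions.

\section{A selection theorem}\label{sec2}

Fix a probability space $(\Omega,\FF,P)$ with a filtration $\mathbb F=\{\FF_t\}$ satisfying the usual conditions. For $y\in\BR^N$ we put $|y|=\max_j|y^j|$, and $\one=(1,\dots,1)$. Inequalities and the operations $\vee,\wedge$ are taken componentwise. The space $L^0_t$ of $\FF_t$-measurable random vectors carries a complete metric $d$ of convergence in probability. Let $D\subset[0,\infty)$ be a countable set containing $0$.

\begin{theorem}\label{sel}
Let $\cA_1\supset\cA_2\supset\cdots$ be nonempty families of adapted $\BR^N$-valued processes such that
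\begin{enumerate}
\item[\rm(i)] for each $t\in D$ there is a finite random variable $\beta_t$ with $|Y_t|\le\beta_t$ a.s.\ for all $Y\in\cA_1$,
\item[\rm(ii)] if $Y,Y'\in\cA_n$, $t\in D$ and $\Lambda\in\FF_t$, then some $Y''\in\cA_n$ satisfies $Y''_s=\one_\Lambda Y_s+\one_{\Lambda^c}Y'_s$ for all $s\in D$ with $s\ge t$.
\end{enumerate}
Then there are $Y^n\in\cA_n$ such that $\{Y^n_t\}$ converges in probability for every $t\in D$.
\end{theorem}

Call a set of random vectors \emph{$t$-stable} if, together with $\eta$ and $\eta'$, it contains $\one_\Lambda\eta+\one_{\Lambda^c}\eta'$ for all $\Lambda\in\FF_t$. A closed $t$-stable set which contains $\eta_1,\eta_2,\dots$ also contains $\eta_\iota$ for every $\FF_t$-measurable index $\iota$.

We use the random Bolzano--Weierstrass lemma \cite[Section 1.6]{FS}. It says that if $\eta_i\in L^0_t$ and $\sup_i|\eta_i|<\infty$ a.s., then $\eta_{\iota_k}$ converges a.s.\ for some $\FF_t$-measurable indices $\iota_1<\iota_2<\cdots$. The next lemma belongs to conditional analysis (cf.\ \cite{CKV}).

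\begin{lemma}\label{chain}
Let $\{C_\alpha\}$ be a family of nonempty closed $t$-stable subsets of $L^0_t$, totally ordered by inclusion. If all their elements are bounded by one finite random variable, then $\bigcap_\alpha C_\alpha\ne\emptyset$.
\end{lemma}

\begin{proof}
Put $\varrho_\alpha(\eta)=\essinf_{\eta'\in C_\alpha}|\eta-\eta'|$. By stability this infimum is the limit of a decreasing sequence. Hence $\eta\in C_\alpha$ if and only if $\varrho_\alpha(\eta)=0$.

Choose $C_{\alpha_1}\supset C_{\alpha_2}\supset\cdots$ with $\sup_i\varrho_{\alpha_i}(q)=\esssup_\alpha\varrho_\alpha(q)$ for all $q\in\mathbb Q^N$. Take $\eta_i\in C_{\alpha_i}$, and let $\eta$ be the limit of a random subsequence. Then $\eta\in\bigcap_iC_{\alpha_i}$, so $\varrho_\alpha(q)\le|\eta-q|$ for all $\alpha$ and $q$. Thus $\varrho_\alpha(\eta)\le2|\eta-q|$ for all $q\in\mathbb Q^N$, which gives $\varrho_\alpha(\eta)=0$.
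\end{proof}

\begin{proof}[Proof of Theorem \ref{sel}]
Below, $\pi$ and $\rho$ are nonempty finite subsets of $D$. A \emph{scheme} is a family $S=(S_\pi)$ of nonempty sets $S_\pi\subset\prod_{t\in\pi}\{\eta\in L^0_t:|\eta|\le\beta_t\}$ such that
\begin{enumerate}
\item[(S1)] $S_\pi$ is $(\min\pi)$-stable,
\item[(S2)] $S_\rho|_\pi\subset S_\pi$ whenever $\pi\subset\rho$,
\item[(S3)] if $s\in D$, $s<\min\pi$ and $y\in S_\pi$, then $(\eta,y)\in S_{\{s\}\cup\pi}$ for some $\eta$.
\end{enumerate}
By (i) and (ii), $(\cA_n|_\pi)$ is a scheme for every $n$.

\emph{Step 1. The closures $(\ol{S_\pi})$ of a scheme form a scheme.} Only (S3) needs proof. Let $y_i\in S_\pi$ and $y_i\to y$ a.s. Choose $\eta_i$ with $(\eta_i,y_i)\in S_{\{s\}\cup\pi}$, and then $\FF_s$-measurable indices $\iota_1<\iota_2<\cdots$ with $\eta_{\iota_k}\to\eta$ a.s. The pairs $(\eta_{\iota_k},y_{\iota_k})$ lie in $\ol{S_{\{s\}\cup\pi}}$ and converge a.s.\ to $(\eta,y)$.

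\emph{Step 2. The intersection of a totally ordered family of closed schemes $S^\alpha$ is a closed scheme.} Properties (S1) and (S2) are clear. For (S3), apply Lemma \ref{chain} to the sets $\{\eta:(\eta,y)\in S^\alpha_{\{s\}\cup\pi}\}$. The intersection is nonempty for one-point sets $\pi$ by Lemma \ref{chain}, and then for all $\pi$ by (S3).

\emph{Step 3.} By Steps 1 and 2 and Zorn's lemma, there is a minimal closed scheme $S$ with $S_\pi\subset\bigcap_n\ol{\cA_n|_\pi}$ for all $\pi$. Fix $\rho$ and put
\[
\pi^*=\pi\cup\{t\in\rho:t\ge\min\pi\},\qquad S'_\pi=S_{\pi^*}|_\pi .
\]
Then $S'$ is a scheme. Indeed, (S1) holds because $\min\pi^*=\min\pi$, and (S2) holds because $\pi\mapsto\pi^*$ is increasing. For $s<\min\pi$, the set $(\{s\}\cup\pi)^*$ arises from $\pi^*$ by adding finitely many points smaller than $\min\pi^*$. So (S3) for $S'$ follows by repeated use of (S3) for $S$.

Since $S'_\pi\subset S_\pi$, Step 1 and minimality give $\ol{S'_\pi}=S_\pi$. In particular, $S_\rho|_\pi$ is dense in $S_\pi$ whenever $0\in\pi\subset\rho$.

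\emph{Step 4.} Let $0\in\pi_1\subset\pi_2\subset\cdots$ exhaust $D$. By Step 3 we can choose successively $y^n\in S_{\pi_n}$ with $d(y^{n+1}_t,y^n_t)<2^{-n}$ for $t\in\pi_n$. Then $\{y^n_t\}$ converges for every $t\in D$. It remains to pick $Y^n\in\cA_n$ with $d(Y^n_t,y^n_t)<2^{-n}$ for $t\in\pi_n$.
\end{proof}

\section{Systems of BSDEs with oblique reflection}\label{sec3}

Time runs over $[0,\infty]$, and the value of a process at $\infty$ is its limit. Martingales, sub- and supermartingales are c\`adl\`ag and of class (D). We write $\BL^p$ for the space of progressive processes $g$ with $E\int_0^\infty|g_t|^p\,dt<\infty$.

Let $T\le\infty$ be a stopping time and $\xi$ an $\FF_T$-measurable vector. Let $V$ be an adapted c\`adl\`ag process of finite variation $|V|$, with $V_0=0$. The data and the solutions of \eqref{rbsde} are stopped at $T$, and generators vanish from $T$ on.

\begin{definition}
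A triple $(Y,M,K)$ of adapted c\`adl\`ag processes is a solution of \eqref{rbsde} if $Y$ is of class (D), $f(\cdot,Y)\in\BL^1$, $M$ is a martingale, $K$ is predictable, increasing and integrable, $M_0=K_0=0$, and \eqref{rbsde} holds. If $A_j=\emptyset$, the last condition in \eqref{rbsde} means that $K^j=0$.
\end{definition}

We use the following assumptions.
\begin{enumerate}
\item[(A1)] $E(|\xi|+|V|_T)<\infty$.
\item[(A2)] $f(\cdot,y)$ is progressive and $f(t,\cdot)$ is continuous.
\item[(A3)] $h_{j,i}(\cdot,a)$ is adapted, $h_{j,i}(t,\cdot)$ is continuous and nondecreasing, and $t\mapsto h_{j,i}(t,\cdot)$ is c\`adl\`ag on $[0,\infty)$ for locally uniform convergence.
\item[(A4)] There are c\`adl\`ag processes $\ul Y\le\ol Y$ of class (D), with $\ul Y_T=\ol Y_T=\xi$ and $H(t,\ol Y_t)\le\ol Y_t$ for $t<T$, such that
\[
\gamma:=\sup\{|f(\cdot,y)|:\ul Y\le y\le\ol Y\}\in\BL^1,
\]
$\ul Y+V+\int_0^\cdot\ul f\,dr$ is a submartingale, and $\ol Y+V+\int_0^\cdot\ol f\,dr$ is a supermartingale. Here $\ul f^j_t$ is the minimum of $f^j(t,\cdot)$ on the face $y^j=\ul Y^j_t$ of the box $[\ul Y_t,\ol Y_t]$, and $\ol f^j_t$ is its maximum on the face $y^j=\ol Y^j_t$.
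\end{enumerate}
We also need one of two conditions on the obstacles.
\begin{enumerate}
\item[(A5)] $h_{j,i}(t,a+b)\le h_{j,i}(t,a)+b$ for $b\ge0$.
\item[(A6)] Almost surely, for every finite $t\le T$ and every cycle $j_1,\dots,j_p,j_{p+1}=j_1$ with $j_{l+1}\in A_{j_l}$, the map $h_{j_1,j_2}(t,\cdot)\circ\dots\circ h_{j_p,j_1}(t,\cdot)$ has no fixed point. The same holds with $t-$ in place of $t$.
\end{enumerate}

\begin{remark}
The face conditions in (A4) go back to M\"uller \cite{M}. For quasi-monotone $f$ we have $\ul f=f(\cdot,\ul Y)$ and $\ol f=f(\cdot,\ol Y)$. Then (A4) is the sub- and supersolution hypothesis of \cite{K}, together with the integrability condition of \cite[Remark 3.13]{K} and the requirement $\ul Y_T=\ol Y_T=\xi$. This requirement is a restriction only on $\{T=\infty\}$.

If $T<\infty$, $|f|\le\gamma_0\in\BL^1$ and $h_{j,i}(t,a)\le a$, then (A4) holds with
\[
\ol Y_t=-\ul Y_t=E\Big(|\xi|+\int_t^T\gamma_0\,dr+\int_t^Td|V|\,\Big|\,\FF_t\Big)\one,\qquad t<T .
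\]
\end{remark}

\subsection{Limits of penalized equations}

Put $\|Q\|=\sup_\tau E|Q_\tau|$, where $\tau$ runs over stopping times. Let $Q^n$ be c\`adl\`ag and adapted. If $\|Q^n\|\to0$, then $\sup_t|Q^n_t|\to0$ in probability. The converse holds if the $Q^n$ are dominated by a process of class (D). By \emph{Dini's lemma} we mean the fact that c\`adl\`ag functions on $[0,\infty]$ which decrease to $0$ together with their left limits do so uniformly \cite[Chapter VII]{DM}.

We recall some facts on optimal stopping (see \cite{DM,EK,K15}). Let $\Xi$ be c\`adl\`ag and of class (D) on a closed time interval. Its Snell envelope $S$, the least supermartingale above $\Xi$, satisfies $S_\sigma=\esssup_{\tau\ge\sigma}E(\Xi_\tau|\FF_\sigma)$. The increasing process $K$ of the Doob--Meyer decomposition of $S$ satisfies
\begin{equation}\label{snell}
\int(S_{t-}-\Xi_{t-})\,dK_t=0 .
\end{equation}
Consequently, at predictable times $\sigma$,
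\begin{equation}\label{snellp}
S_{\sigma-}\le\Xi_{\sigma-}\vee E(S_\sigma|\FF_{\sigma-}).
\end{equation}

\begin{lemma}\label{maxp}
Let $Q^j+\int_0^\cdot b^j\,dr$, $j=1,\dots,N$, be submartingales, with $b^j\in\BL^1$ and $Q^j_\infty\le0$. Let $0\le c\in\BL^1$, and suppose that $b^j\le c$ a.e.\ on $\{Q^j=\max_iQ^i>0\}$. Then $Q^j_t\le E(\int_t^\infty c\,dr|\FF_t)$.
\end{lemma}

\begin{proof}
Put $\Theta=0\vee Q^1\vee\dots\vee Q^N$. Apply the Tanaka--Meyer formula $N$ times, using $a\vee b=a+(b-a)^+$. This shows that $\Theta-\sum_j\int_0^\cdot\one_{\Gamma_j}\,dQ^j$ is increasing, for some disjoint predictable sets $\Gamma_j\subset\{Q^j_-=\Theta_->0\}$. Hence $\Theta+\int_0^\cdot c\,dr$ is a local submartingale. It is of class (D), and $\Theta_\infty=0$, so the claim follows.
\end{proof}

The next proposition shows that the minimality condition survives a limit which is neither monotone nor assumed to be uniform. We call an adapted random map $G:[0,\infty]\times\BR^N\to\BR^N$ an \emph{obstacle} if it is nondecreasing in $y$ and $t\mapsto G(t,\cdot)$ is c\`adl\`ag in the space of bounded uniformly continuous maps with the supremum norm. We write $G(Y)$ for the process $G(t,Y_t)$.

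\begin{proposition}\label{clos}
Let $G$ be an obstacle, and let $Y,Y^n$ be adapted c\`adl\`ag processes with $Y^n_\infty=Y_\infty=G(\infty,\cdot)$. Suppose that $Y,Y^n,G$ are dominated by one c\`adl\`ag process of class {\rm(D)}, that $E|V|_\infty<\infty$, and that
\begin{enumerate}
\item[\rm(i)] $Y^n+V+\int_0^\cdot(g^n+k^n)\,dr$ is a martingale, where $0\le k^n\in\BL^1$ and $g^n\to g$ in $\BL^1$,
\item[\rm(ii)] $Y+V+\int_0^\cdot g\,dr$ is a supermartingale, $Y\ge G(Y)$, and $Y^n_t\to Y_t$ in $L^1$ for $t$ in a dense subset $D'$ of $(0,\infty)$.
\end{enumerate}
Assume also one of the following conditions.
\begin{enumerate}
\item[\rm(a)] $G(t,y+b\one)\le G(t,y)+b\one$ for $b\ge0$, and $k^{n,j}=0$ a.e.\ on $\{Y^{n,j}\ge G^j(Y^n)\}$.
\item[\rm(b)] Almost surely, for all $t$ and $y$,
\begin{equation}\label{noloop}
Y_t\le y\le Y_t\vee G(t,y)\quad\Longrightarrow\quad y=Y_t,
\end{equation}
and the same holds with $t-$ in place of $t$. Moreover, $k^{n,j}=0$ a.e.\ on $\{Y^{n,j}>G^j(Y^n\vee Y)+\delta^n\}$, for some adapted c\`adl\`ag $\delta^n\ge0$ with $\|\delta^n\|\to0$.
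\end{enumerate}
Then the increasing process $K$ of the supermartingale in {\rm(ii)} satisfies
\[
\int_0^\infty(Y^j_{t-}-G^j(t-,Y_{t-}))\,dK^j_t=0,\qquad j=1,\dots,N .
\]
\end{proposition}

\begin{proof}
Adding $V+\int_0^\cdot g\,dr$ to $Y$ and $Y^n$, and translating $G$ accordingly, we may assume that $V=0$ and $g=0$. Let $\hat Y^j$ be the Snell envelope of $G^j(Y)$. Then $\hat Y\le Y$, and by \eqref{snell} it suffices to prove equality.

\emph{Case} (a). We have $G(\hat Y)\le G(Y)\le\hat Y$. Put $Q=Y^n-\hat Y$. Where $Q^j=\max_iQ^i>0$,
\[
G^j(Y^n)\le G^j(\hat Y)+Q^j\le Y^{n,j},
\]
and so $k^{n,j}=0$. By Lemma \ref{maxp}, $Q^j_t\le E(\int_t^\infty|g^n|\,dr|\FF_t)$. Letting $n\to\infty$ gives $Y\le\hat Y$.

\emph{Case} (b). Put $\Xi^n=G(Y^n\vee Y)+\delta^n\one$. For stopping times $\sigma\le\rho$, let $\tau=\rho\wedge\inf\{t\ge\sigma:Y^{n,j}_t\le\Xi^{n,j}_t\}$. Since $k^{n,j}=0$ on $[\sigma,\tau)$,
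\begin{equation}\label{stop}
Y^{n,j}_\sigma\le E\Big(\Xi^{n,j}_\tau\one_{\{\tau<\rho\}}+Y^{n,j}_\rho\one_{\{\tau=\rho\}}+\int_0^\infty|g^n|\,dr\,\Big|\,\FF_\sigma\Big).
\end{equation}
For fixed $\omega$ the maps $G(t,\cdot)$, $t\in[0,\infty]$, are uniformly equicontinuous. Hence, for c\`adl\`ag adapted $U\ge Y$,
\begin{equation}\label{cont}
\|(Y^n-U)^+\|\to0\quad\Longrightarrow\quad\|(\Xi^n-G(U))^+\|\to0 .
\end{equation}

Choose increasing finite partitions $\pi_m\subset D'\cup\{0,\infty\}$ of $[0,\infty]$ with dense union. For c\`adl\`ag $\Xi\ge Y$ of class (D), define $\mathcal R_m\Xi$ as follows. If $s<s'$ are consecutive points of $\pi_m$, then on $[s,s')$ it is the componentwise Snell envelope of the process equal to $\Xi$ on $[s,s')$ and to $Y_{s'}$ at $s'$. At $\infty$ it equals $Y_\infty$. The process $\mathcal R_m\Xi$ increases with $\Xi$ and decreases with $m$.

Let $U^0$ be a supermartingale above $Y$, $G$ and all $Y^n$, and put
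\[
U^{m+1}=\mathcal R_{m+1}(Y\vee G(U^m)).
\]
By induction, $Y\le U^{m+1}\le U^m$.

\emph{Claim 1. For every $m$, $\|(Y^n-U^m)^+\|\to0$ as $n\to\infty$.} This is trivial for $m=0$. Given $\sigma$, apply \eqref{stop} with $\rho$ equal to the first point of $\pi_{m+1}$ strictly after $\sigma$ (and $\rho=\infty$ if $\sigma=\infty$). By the definition of $U^{m+1}$,
\[
E(Y^{n,j}_\sigma-U^{m+1,j}_\sigma)^+\le\|(\Xi^n-G(U^m))^+\|+\sum_{0<t\in\pi_{m+1}}E|Y^n_t-Y_t|+E\int_0^\infty|g^n|\,dr .
\]
The right-hand side does not depend on $\sigma$. By \eqref{cont} it tends to $0$ if the claim holds for $m$.

\emph{Claim 2. $\|U^m-Y\|\to0$.} Put $U=\inf_mU^m$ and $U^-=\inf_mU^m_-$. Fix $l$, and let $\Xi=Y\vee G(U^l)$. For $m>l$ we have $U^m\le\mathcal R_m\Xi$. Let $\sigma$ be a stopping time and $\rho_m$ the first point of $\pi_m$ strictly after $\sigma$. Then $\rho_m\downarrow\sigma$. Since $\Xi$ is right-continuous and of class (D),
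\[
0\le E(\mathcal R_m\Xi-\Xi)^j_\sigma\le\sup_{\sigma\le\tau\le\rho_m}E(\Xi^j_\tau-\Xi^j_\sigma)\to0 .
\]
Hence $U_\sigma\le\Xi_\sigma$. Letting $l\to\infty$ gives $U_\sigma\le Y_\sigma\vee G(\sigma,U_\sigma)$, so $U_\sigma=Y_\sigma$ by \eqref{noloop}.

Now let $\sigma>0$ be predictable. By \eqref{snellp}, and because $Y\le U^{m+1}$ at the points of the partition,
\[
U^{m+1}_{\sigma-}\le Y_{\sigma-}\vee G(\sigma-,U^m_{\sigma-})\vee E(U^{m+1}_\sigma|\FF_{\sigma-}).
\]
The last term tends to $E(Y_\sigma|\FF_{\sigma-})\le Y_{\sigma-}$. So $U^-_\sigma\le Y_{\sigma-}\vee G(\sigma-,U^-_\sigma)$, and $U^-_\sigma=Y_{\sigma-}$ by (b). By the section theorems, $U=Y$ and $U^-=Y_-$. Dini's lemma now proves the claim.

The two claims give $\|(Y^n-Y)^+\|\to0$. By \eqref{cont}, $\|(\Xi^n-G(Y))^+\|\to0$. Taking $\sigma=t\in D'$ and $\rho=\infty$ in \eqref{stop} and letting $n\to\infty$, we get $EY^j_t\le E\hat Y^j_t$. Hence $Y=\hat Y$.
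\end{proof}

\subsection{Existence of solutions}

\begin{theorem}\label{thA}
Assume {\rm(A1)--(A4)}, and either {\rm(A5)} or {\rm(A6)}. Then \eqref{rbsde} has a solution with $\ul Y\le Y\le\ol Y$.
\end{theorem}

\begin{proof}
\emph{Step 1. Approximate solutions.} Put $\Pi_ty=(y\vee\ul Y_t)\wedge\ol Y_t$ and $F(t,y)=f(t,\Pi_ty)$. Define
\begin{equation}\label{defG}
G(t,y)=H(t,\Pi_ty)\vee(\ul Y_t-e^{-t}\one)\ \text{ for }t<T,\qquad G(t,y)=\xi\ \text{ for }t\ge T .
\end{equation}
Then $\ul Y-e^{-t}\one\le G\le\ol Y$, and $G$ is an obstacle. Let
\[
\phi^j(t,y)=\one_{\{t<T\}}e^{-t}\big(1\wedge(G^j(t,y)-y^j)^+\big).
\]
As in \cite{LSM}, we regularize by inf-convolution:
\[
F^j_n(t,y)=\inf_{y'}\{F^j(t,y')+ne^{-t}|y-y'|\},
\]
and we define $\phi_n$ in the same way. Then $0\le\phi_n\uparrow\phi$, $|F_n|\le\gamma$ and $F_n\uparrow F$. Since $F(t,\cdot)$ is bounded and uniformly continuous, $\ve_n:=\sup_y|F(\cdot,y)-F_n(\cdot,y)|\downarrow0$.

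Let $\cA_n$ consist of the processes
\begin{equation}\label{class}
Y_t=E\Big(\xi+\int_t^\infty(g_r+k_r)\,dr+\int_t^\infty dV_r\,\Big|\,\FF_t\Big)
\end{equation}
with $g,k\in\BL^1$ such that, $dt\otimes P$-a.e.,
\begin{equation}\label{class2}
F_n(\cdot,Y)\le g\le F(\cdot,Y),\qquad k\ge n\phi_n(\cdot,Y),\qquad k^j=0\ \text{ where }\phi^j(\cdot,Y)=0 .
\end{equation}
These families decrease with $n$.

Consider a BSDE whose generator is $Ce^{-t}$-Lipschitz in $y$ and belongs to $\BL^1$ at $y=0$. It can be solved by Picard iteration in the norm $\sup_t\exp(-2Ce^{-t})E|Y_t|$. Using the generator $F_n+n\phi_n$, we see that $\cA_n\neq\emptyset$.

Let $Y,Y'\in\cA_n$ correspond to $(g,k)$ and $(g',k')$, and let $\Lambda\in\FF_t$. Solve the BSDE whose generator is $F_n+n\phi_n$ on $[0,t)$ and $\one_\Lambda(g+k)+\one_{\Lambda^c}(g'+k')$ on $[t,\infty)$. Its solution equals $\one_\Lambda Y+\one_{\Lambda^c}Y'$ on $[t,\infty)$, and so it belongs to $\cA_n$. This verifies condition (ii) of Theorem \ref{sel}.

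\emph{Step 2. Bounds.} Let $Y\in\cA_n$. Where $Y^j>\ol Y^j$ we have $k^j=0$ and $g^j\le\ol f^j$. Where $Y^j<\ul Y^j$ we have $g^j+k^j\ge\ul f^j-\ve_n$. Apply Lemma \ref{maxp}, in dimension one, to $Y^j-\ol Y^j$ and to $\ul Y^j-Y^j$. This gives
\begin{equation}\label{bounds}
\ul Y_t-E\Big(\int_t^\infty\ve_n\,dr\,\Big|\,\FF_t\Big)\one\le Y_t\le\ol Y_t .
\end{equation}
As $\ve_n\le2\gamma$, the family $\cA_1$ is dominated by a process of class (D). By \eqref{class} with $t=0$, the processes $k$ are bounded in $\BL^1$.

\emph{Step 3. Convergence.} By Theorem \ref{sel} there are $Y^n\in\cA_n$, corresponding to pairs $(g^n,k^n)$, such that $Y^n_t$ converges in $L^1$ for all rational $t$. Along a subsequence, the measures $\kappa_n(dt)=E|g^n_t+k^n_t|\,dt$ converge weakly on $[0,\infty]$ to a finite measure $\kappa$. For rational $s>t$,
\[
E\big|Y^n_t-E(Y^n_s+V_s-V_t|\FF_t)\big|\le\kappa_n([t,s]),
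\]
and hence $\limsup_{n,l\to\infty}E|Y^n_t-Y^l_t|\le2\kappa([t,s])$. Letting $s\downarrow t$, we see that $Y^n_t$ converges in $L^1$ whenever $\kappa(\{t\})=0$.

Along a further subsequence, $Y^n$ therefore converges $dt\otimes P$-a.e.\ to a progressive process $\tilde Y$. By \eqref{class2}, $g^n\to g:=F(\cdot,\tilde Y)$ in $\BL^1$.

The supermartingales $Y^n+V+\int_0^\cdot g^n\,dr$ converge in $L^1$ at all but countably many times. The right-continuous regularization of the limit is a supermartingale, and it agrees with the limit at all but countably many times. We write it as $Y+V+\int_0^\cdot g\,dr$. Then $Y=\tilde Y$ a.e., and $\ul Y\le Y\le\ol Y$ by \eqref{bounds}. Hence $Y_T=\xi$ and $g=f(\cdot,Y)$. The Doob--Meyer decomposition provides $M$ and $K$ satisfying the first line of \eqref{rbsde}.

\emph{Step 4. The constraint.} For $n\ge l$ we have $E\int_0^\infty\phi^j_l(t,Y^n_t)\,dt\le C/n$. Letting $n\to\infty$ and then $l\to\infty$ gives $\phi(\cdot,Y)=0$ a.e. By right-continuity, $Y\ge G(Y)$. In particular $Y\ge H(\cdot,Y)$ on $[0,T)$.

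\emph{Step 5. Minimality of $K$.} Under (A5), condition (a) of Proposition \ref{clos} holds. Under (A6) we check (b) with $\delta^n=0$. Let $t<T$ and $Y_t\le y\le Y_t\vee G(t,y)$. Then $\Pi_ty=y$. Put $J=\{j:y^j>Y^j_t\}$. Then
\begin{equation}\label{cycle}
\text{for every }j\in J\text{ there is }i\in A_j\cap J\text{ with }y^j\le h_{j,i}(t,y^i).
\end{equation}
Indeed, the inequality holds for some $i\in A_j$, and $i\notin J$ would give $y^j\le h_{j,i}(t,Y^i_t)\le Y^j_t$.

If $J\ne\emptyset$, then \eqref{cycle} produces a cycle in $J$, starting at some $j$. Its composition $\chi$ satisfies $\chi(y^j)\ge y^j$, and also $\chi(Y^j_t)\le Y^j_t$. So $\chi$ has a fixed point, contrary to (A6). The same argument applies to left limits at finite $t\le T$. At the remaining times \eqref{noloop} is trivial.

By Proposition \ref{clos}, $dK^j$ is carried by $\{Y^j_{t-}=G^j(t-,Y_{t-})\}$. Since $Y_{t-}\ge\ul Y_{t-}$, formula \eqref{defG} shows that $Y^j_{t-}=H^j(t-,Y_{t-})$ at all finite $t\le T$ in this set.
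\end{proof}

\subsection{Generators depending on $z$}

In this subsection $T$ is a finite constant, $V=0$, and $B$ is a $d$-dimensional $\mathbb F$-Brownian motion, which need not generate $\mathbb F$. With a square-integrable martingale $M$ we associate the matrix process $Z$ given by $d\langle M^j,B^l\rangle_t=Z^{j,l}_t\,dt$. For the Brownian filtration this means that $M=\int_0^\cdot Z\,dB$.

\begin{theorem}\label{thB}
Let $E|\xi|^2<\infty$. Let $f(t,y,z)$ be progressive in $t$ and continuous in $(y,z)$, with
\[
|f(t,y,z)|\le\alpha_t+c(|y|+|z|),\qquad\alpha\in\BL^2 .
\]
Assume {\rm(A3)}, $h_{j,i}(t,a)\le a$, and either {\rm(A5)} or {\rm(A6)}. Then \eqref{rbsde}, with $f(r,Y_r,Z_r)$ in place of $f(r,Y_r)$, has a solution such that
\[
E\Big(\sup_t|Y_t|^2+|M_T|^2+|K_T|^2\Big)<\infty .
\]
\end{theorem}

\begin{proof}
Define $\phi$ and $\phi_n$ as before, with $H$ in place of $G$. Let $f_n$ be the inf-convolution of $f$ in $(y,z)$ with constant $n+c$. It obeys the same growth bound as $f$ and increases to $f$ locally uniformly. Define $\cA_n$ by \eqref{class} and \eqref{class2}, now with $g,k\in\BL^2$ and $f_n(\cdot,Y,Z)\le g\le f(\cdot,Y,Z)$. Lipschitz BSDEs are solvable in this setting \cite[Section 5]{EPQ}. So, exactly as in Step 1 above, $\cA_n$ is nonempty and has the pasting property.

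Let $Y\in\cA_1$, and write $E_s=E(\cdot|\FF_s)$ and $\Gamma_s=|\xi|+\int_{s\wedge T}^T|g|\,dr$. Where $Y^j=\max_iY^i$ we have $Y^j\ge H^j(\cdot,Y)$, and hence $k^j=0$. Lemma \ref{maxp}, applied to $Q^j_t=Y^j_t-E_t|\xi|$, gives $Y^j_t\le E_t\Gamma_t$. As $k\ge0$, we conclude that
\begin{equation}\label{YG}
|Y_t|\le E_t\Gamma_t .
\end{equation}
Apply Doob's inequality, and the energy inequality \cite[Chapter VII]{DM} for the supermartingales $Y^j+\int_s^\cdot g^j\,dr$. They give
\[
E_s\Big(\sup_{r\ge s}|Y_r|^2+\int_s^T|Z|^2\,dr\Big)\le CE_s\Gamma_s^2 .
\]
Thus $E_s\int_s^T|g|^2\,dr\le C_1E_s(\Gamma_s^2+\int_0^T\alpha^2\,dr)$, where $C_1$ depends only on $c,T,N,d$. Moreover, $\Gamma_s^2\le2\Gamma_{s+\delta}^2+2\delta\int_s^T|g|^2\,dr$. With $\delta=1/(4C_1)$ we obtain
\[
E_s\Gamma_s^2\le4E_s\Gamma_{s+\delta}^2+E_s\int_0^T\alpha^2\,dr .
\]
After finitely many iterations,
\[
E_t\Gamma_t^2\le\beta_t^2:=C_2E_t\Big(|\xi|^2+\int_0^T\alpha^2\,dr\Big).
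\]
So $|Y|\le\beta$, and $\beta$ is of class (D). Also, $g$ is bounded in $\BL^2$ and $k$ in $\BL^1$, uniformly over $\cA_1$.

As in Step 3, we obtain $Y^n\in\cA_n$ converging a.e.\ to some $\tilde Y$. To treat $Z^n$ we use a probabilistic form of an argument of Boccardo and Murat \cite{BM}. Apply It\^o's formula to $\psi(\Delta)$, where $\Delta=Y^{n,j}-Y^{l,j}$ and $\psi(x)=(\ve^2+x^2)^{1/2}$. The function $\psi$ is convex, $|\psi'|\le1$, and $\psi''\ge2^{-3/2}/\ve$ on $[-\ve,\ve]$. Moreover, $\psi(\Delta_T)=\ve\le\psi(\Delta_0)$, and the finite variation part of $\Delta$ has bounded expected variation. Therefore
\begin{equation}\label{grad}
E\int_0^T\one_{\{|\Delta_t|\le\ve\}}|Z^{n,j}_t-Z^{l,j}_t|^2\,dt\le C\ve .
\end{equation}
Hence $Z^n$ is Cauchy in $dt\otimes P$-measure, and along a subsequence it converges a.e.\ to some $\tilde Z$. Then $g^n\to g:=f(\cdot,\tilde Y,\tilde Z)$ a.e. By the $\BL^2$-bound, $g\in\BL^2$ and the convergence holds in $\BL^1$.

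Put $\ol Y=-\ul Y=\beta\one$ on $[0,T)$ and define $G$ by \eqref{defG}. For $|y|\le\beta_t$ and $t<T$, the conditions $y^j\ge H^j(t,y)$ and $y^j\ge G^j(t,y)$ are equivalent. So the rest of Steps 3--5 applies, and it yields a solution $(Y,M,K)$ of \eqref{rbsde} with generator $g$. The bound \eqref{YG} passes to the limit, so $\sup_t|Y_t|$, $M_T$ and $K_T$ are square-integrable. Finally, \eqref{grad} holds also for $\Delta=Y^{n,j}-Y^j$, with $Z$ in place of $Z^l$. Hence $\tilde Z=Z$.
\end{proof}

\begin{remark}
(i) Take all $A_j$ empty and let $\mathbb F$ be the Brownian filtration. Then Theorem \ref{thB} says that
\[
Y_t=\xi+\int_t^Tf(r,Y_r,Z_r)\,dr-\int_t^TZ_r\,dB_r
\]
has an adapted solution in every dimension, whenever $\xi\in L^2$ and $f$ is continuous with linear growth.

(ii) Let $\mathbb F$ be Brownian and $h_{j,i}$ continuous in $t$. Assume (A6) and $\xi\ge H(T,\xi)$, as in \cite{DFH}. Then $Y$ and $K$ are continuous. Indeed, $y=Y_{t-}=Y_t+\Delta K_t$ satisfies $Y_t\le y\le Y_t\vee H(t,y)$, so $y=Y_t$ by the argument of Step 5.
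\end{remark}

\subsection{A counterexample}

Theorem \ref{thA} is false if both (A5) and (A6) are omitted. In the example below, $f$ is Lipschitz, $f^j$ does not depend on $y^j$, and the $h_{j,i}$ are jointly continuous and $(1+\eta)$-Lipschitz in $a$. Its logic is that of Yablo's paradox \cite{Y}.

\begin{example}\label{ex1}
Let the filtration be trivial, $T=\infty$, $\xi=0$ and $N=3$. Take $A_1=\{2,3\}$, $A_2=\{1,3\}$, $A_3=\emptyset$, and $h_{1,3}(t,a)=h_{2,3}(t,a)=a$. Fix $\eta\in(0,1)$. For $k\ge0$ put
\[
\ve_k=2^{-k},\qquad t_k=2k+1,\qquad p_k(a)=\operatorname{dist}(a,\BR\setminus(0,\ve_k)).
\]
Let $\sigma(s)=\eta s\sin(\pi/s)$, with $\sigma(0)=0$. For $t=t_k+s$, $s\in[0,1]$, set
\begin{align*}
h_{1,2}(t,a)&=a\wedge\ve_k+\sigma(s)p_k(a)-\ve_ks^2,\\
h_{2,1}(t,a)&=a\wedge\ve_k-\sigma(s)p_k(a)-\ve_ks^2 .
\end{align*}
Extend these functions to the remaining $t$ by linear interpolation, and as constants in $t$ on $[0,1]$. They are at most $\ve_k$ for $t\ge2k$. Since $p_k$ is $1$-Lipschitz and $p_k\le\ve_k/2$, for $s\in(0,1]$ we have
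\begin{equation}\label{exloop}
h_{2,1}(t,h_{1,2}(t,a))\le a+|\sigma(s)|\big(|\sigma(s)|\ve_k/2+\ve_ks^2\big)-2\ve_ks^2<a .
\end{equation}

Let $V^3=0$, and let $V^1=V^2$ move only by jumps: $2\ve_k$ at $t_k$ and $-4\ve_k$ at $2k+2$. Let $f^1=f^2=0$. Let $f^3(t,y)=\ve_k\wedge(3\ve_k-y^1)^+$ for $t\in[2k,t_k)$, and $f^3=0$ otherwise. Then (A1)--(A4) hold, with
\[
\ol Y_t=-\ul Y_t=\Big(\int_t^\infty d|V^1|+\int_t^\infty\sup_yf^3(r,y)\,dr\Big)\one .
\]

Suppose that a solution exists. The numbers $y_k=Y^3_{t_k}=Y^3_{2k+2}$ decrease to $0$. We claim that for $k\ge1$,
\begin{equation}\label{yablo}
y_k>0\ \Longrightarrow\ y_{k-1}=y_k,\qquad y_k=0\ \Longrightarrow\ y_{k-1}>0 .
\end{equation}
The second implication shows that no $y_k$ vanishes. The first then makes the sequence a positive constant, which is a contradiction.

Let $y_k>0$, so that $b=Y^1_{t_k}>0$. Suppose that $b<\ve_k$. The constraints give $Y^2_{t_k}=b$. For $s_n=1/(n+\frac12)$ and large $n$ they also give
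\[
(-1)^n(Y^1-Y^2)_{t_k+s_n}\ge\tfrac12\eta s_np_k(b)-\ve_ks_n^2 .
\]
This is impossible, because $Y$ has finite variation. Hence $b\ge\ve_k$. It follows that $Y^1\ge3\ve_k$ on $[2k,t_k)$, and so $y_{k-1}=y_k$.

Let $y_k=0$. Below, $\{i,j\}=\{1,2\}$. From $t_k$ on we have $Y^3=0$ and $Y^j\ge0$, and $K^j$ grows only where $Y^j_-\le\ve_k$. Hence
\[
Y^j_{2k+2}\le\ve_k+2\sum_{l>k}\ve_l=3\ve_k .
\]
Let $t^*$ be the least $t\in[t_k,2k+2]$ such that $Y^1=Y^2=0$ on $[t,2k+2)$. Suppose that $t^*>t_k$. Then $Y^j_{t^*}+\Delta V^j_{t^*}\le0$ for both $j$.

If $a_j=Y^j_{t^*-}>0$, then $K^j$ jumps at $t^*$, so $a_j=h_{j,i}(t^*,a_i)$. This forces $a_i>0$, and then $a_i=h_{i,j}(t^*,a_j)$, contrary to \eqref{exloop}. Thus $a_1=a_2=0$. Consequently $H^j(t,Y_{t-})=0$ on a left neighbourhood of $t^*$. There $K^j$ grows only where $Y^j_-=0$, so $Y^1=Y^2=0$ on this neighbourhood. This contradicts the choice of $t^*$.

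Hence $Y^1_{t_k}=0$. Since $H^1(t_k,Y_{t_k-})\le\ve_k$, the process $K^1$ does not jump at $t_k$, and $Y^1_{t_k-}=2\ve_k$. So $f^3(\cdot,Y)>0$ just before $t_k$, and $y_{k-1}>0$. This proves \eqref{yablo}.
\end{example}

\section{Systems of elliptic quasi-variational inequalities}\label{sec4}

We work in the setting of \cite[Section 5]{K}. Thus $E$ is a locally compact separable metric space, and $m$ is a Radon measure with full support. The operator $L$ is associated with a transient regular semi-Dirichlet form on $L^2(E;m)$, and $(X,P_x)$ is the corresponding Hunt process, with life time $\zeta$ and resolvent $R_\alpha$. Functions vanish at the cemetery, and q.e.\ means quasi-everywhere.

For a smooth measure $\beta$, let $A^\beta$ be its continuous additive functional, and put $R\beta(x)=E_xA^\beta_\zeta$. Let $\BM$ be the set of smooth measures with $R|\beta|<\infty$ q.e. We identify a function $g$ with the measure $g\cdot m$. A \emph{potential} is a function $R\beta$ with $0\le\beta\in\BM$. We use the following standard facts (see \cite{BG,F,KR,O}).
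\begin{enumerate}
\item[(P1)] If $\beta\in\BM$, then $R\beta$ is quasi-continuous, and $R\beta(X_t)=E_x(A^\beta_\zeta-A^\beta_t|\FF_t)$ for q.e.\ $x$. An inequality between quasi-continuous functions which holds $m$-a.e.\ holds q.e.
\item[(P2)] Given countably many quasi-continuous functions and an exceptional set, there are increasing compact sets $C_l$, disjoint from that set, on which all these functions are continuous. The first exit times $\tau_l$ from $C_l$ increase to $\zeta$, $P_x$-a.s.\ for q.e.\ $x$.
\item[(P3)] If potentials $v_n$ are dominated by one potential, then $\liminf_nv_n$ equals a potential q.e.
\end{enumerate}
Fact (P3) combines three results. The lower limit agrees with an excessive function outside a semipolar set \cite[Section II.3]{BG}. Semipolar sets are exceptional, and q.e.\ finite excessive functions are quasi-continuous \cite{F,O}. A quasi-continuous excessive function dominated by a potential is a potential; see \cite[Section IV.3]{BG} and the proof of \cite[Theorem 5.8]{K}.

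\subsection{Existence of solutions}

\begin{definition}[\cite{K}]
A pair $(u,\nu)$ is a solution of \eqref{qvi} if $u$ is quasi-continuous, $f^j(\cdot,u)\in\BM$ and $0\le\nu^j\in\BM$, the relations $u=R(f(\cdot,u)+\mu+\nu)$ and $u\ge H(\cdot,u)$ hold q.e., and $\nu^j$ is carried by $\{u^j=H^j(\cdot,u)\}$.
\end{definition}

Our hypotheses are as follows.
\begin{enumerate}
\item[(H1)] $\mu^j\in\BM$ for $j=1,\dots,N$.
\item[(H2)] $f$ is measurable, and $f(x,\cdot)$ is continuous.
\item[(H3)] $h_{j,i}(\cdot,a)$ is quasi-continuous, and $h_{j,i}(x,\cdot)$ is continuous and nondecreasing.
\item[(H4)] There are functions $\ul u\le\ol u$ with $H(\cdot,\ol u)\le\ol u$ such that
\[
\gamma:=\sup\{|f(\cdot,y)|:\ul u\le y\le\ol u\}\in\BM,
\]
\[
\ul u=R(\ul f+\mu-\ul\beta),\qquad\ol u=R(\ol f+\mu+\ol\beta)
\]
for some positive $\ul\beta^j,\ol\beta^j\in\BM$. Here $\ul f,\ol f$ are defined from the faces of $[\ul u(x),\ol u(x)]$ as in (A4).
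\item[(H5)] For $m$-a.e.\ $x$, the measure $R(x,\cdot)=E_x\int_0^\zeta\one_{\{X_t\in\cdot\}}\,dt$ is absolutely continuous with respect to $m$.
\end{enumerate}

\begin{remark}
The assumptions of \cite[Theorem 5.8]{K} imply (H1)--(H4). If $|f|\le\gamma_0\in\BM$ and $h_{j,i}(x,a)\le a$, then (H4) holds with $\ol u=-\ul u=R(\gamma_0+\sum_j|\mu^j|)\one$. Condition (H5) holds whenever $X$ has transition densities. This covers uniformly elliptic divergence form operators with bounded drift, and the fractional Laplacian.
\end{remark}

The following compactness property of excessive functions is known (cf.\ \cite{K16}, where it is applied to systems without obstacles). We include a short proof.

\begin{lemma}\label{comp}
Assume {\rm(H5)}. Let $v_n$ be potentials dominated by a potential $w$. Then some subsequence converges $m$-a.e., and its lower limit equals a potential q.e.
\end{lemma}

\begin{proof}
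Along a subsequence, $v_n/(1+w)\to v/(1+w)$ weakly$^*$ in $L^\infty(m)$, for some $v\ge0$. For a.e.\ $x$ and all $\alpha\in\mathbb N$, the measure $(1+w)R_\alpha(x,\cdot)$ is finite and absolutely continuous. Hence
\[
\liminf_nv_n\ge\lim_n\alpha R_\alpha v_n=\alpha R_\alpha v\quad\text{a.e.}
\]
For $v'\in L^2(m)$ with $0\le v'\le v$ we have $\alpha R_\alpha v'\to v'$ in $L^2(m)$ as $\alpha\to\infty$. Therefore $\liminf_nv_n\ge v$ a.e.

Let $\lambda$ be a finite measure equivalent to $m$, with $w\in L^1(\lambda)$. Then $\int(v-v_n)^+\,d\lambda\to0$ and $\int(v_n-v)\,d\lambda\to0$. So $v_n\to v$ in $L^1(\lambda)$, and a further subsequence converges a.e. The last assertion is (P3).
\end{proof}

\begin{theorem}\label{thC}
Assume {\rm(H1)--(H5)}. Then \eqref{qvi} has a solution with $\ul u\le u\le\ol u$.
\end{theorem}

\begin{proof}
By transience there is a strictly positive function $\theta\in\BM$. Choose a potential
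\[
w\ge|\ul u|+|\ol u|+R\Big(\theta+\gamma+\sum_j|\mu^j|\Big).
\]
Choose a probability measure $\lambda$, equivalent to $m$, with $w+\gamma+\theta\in L^1(\lambda)$. We apply the results of Section \ref{sec3} under $P=\int P_x\,\lambda(dx)$. Put
\[
\Pi_xy=(y\vee\ul u(x))\wedge\ol u(x),\qquad F(x,y)=f(x,\Pi_xy),
\]
\[
G(x,y)=H(x,\Pi_xy)\vee(\ul u(x)-R\theta(x)\one).
\]
Then $|G|\le w$ and $G\le\ol u$.

Apply (P2) to $\ul u$, $\ol u$, $R\theta$ and $h_{j,i}(\cdot,a)$, $a\in\mathbb Q$. By monotonicity and continuity in $a$, the map $G$ is jointly continuous on each $C_l\times\BR^N$. In particular, $G(\cdot,v)$ is quasi-continuous whenever $v$ is.

Define $z_0=\ol u$ and $z_{k+1}=G(\cdot,z_k)$. These functions decrease to a function $z$ with $z=G(\cdot,z)$. We shall keep the solution above $z$, and this will replace the no-loop condition.

\emph{Step 1. Penalized equations.} Let
\[
\phi^j_k(x,y)=\theta(x)\big(1\wedge(G^j(x,y)\vee z^j_k(x)-y^j)^+\big).
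\]
For $k,p\in\mathbb N$, consider the map $g\mapsto(F+p\phi_k)(\cdot,Rg+R\mu)$ on the closed convex set $\{g\in L^1(\lambda;\BR^N):|g|\le\gamma+p\theta\}$. It maps this set into itself. It is continuous by (H5) and dominated convergence. Its range is relatively compact, by Lemma \ref{comp} applied to the potentials $R(g^j+\gamma+p\theta)$. Schauder's theorem gives $u_{k,p}$ with
\[
u_{k,p}=R\big(F(\cdot,u_{k,p})+p\phi_k(\cdot,u_{k,p})+\mu\big).
\]
Where $u^j_{k,p}>\ol u^j$ we have $F^j+p\phi_k^j\le\ol f^j$. Where $u^j_{k,p}<\ul u^j$ we have $F^j+p\phi^j_k\ge\ul f^j$. By (P1) and Lemma \ref{maxp}, $\ul u\le u_{k,p}\le\ol u$ q.e. Consequently $u^j_{k,p}-R\mu^j+R\gamma$ and $pR\phi^j_k(\cdot,u_{k,p})$ are potentials dominated by $w$.

\emph{Step 2. Passage to the limit.} Fix $k$. By Lemma \ref{comp}, along a subsequence $p\to\infty$ we have $u_{k,p}\to u_k$ a.e., where each $u_k^j-R\mu^j+R\gamma$ is a potential dominated by $w$. By (H5), $R\phi_k(\cdot,u_k)=0$ a.e., so $\phi_k(\cdot,u_k)=0$ a.e. By (P1), $u_k\ge G(\cdot,u_k)\vee z_k$ q.e.

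Apply Lemma \ref{comp} again. Along a subsequence, $u_k\to u$ a.e., where $u$ is quasi-continuous and $u=\liminf_ku_k$ q.e. Thus, q.e.,
\begin{equation}\label{ineq}
\ul u\le u\le\ol u,\qquad u\ge z,\qquad u\ge G(\cdot,u)\ge G(\cdot,z)=z .
\end{equation}
Choose $p_k$ so that, along a subsequence, $\tilde u_k:=u_{k,p_k}\to u$ a.e. Then $Rf(\cdot,\tilde u_k)\to Rf(\cdot,u)$ a.e. So the potentials $p_kR\phi^j_k(\cdot,\tilde u_k)$ converge a.e. By (P3), their limit is $R\nu^j$ for some positive $\nu^j\in\BM$. Hence $u=R(f(\cdot,u)+\mu+\nu)$ q.e.

\emph{Step 3. Minimality of $\nu$.} We apply Proposition \ref{clos}(b), with index $k$ in place of $n$, to
\[
Y^k=\tilde u_k(X),\qquad Y=u(X),\qquad V=A^\mu,\qquad\delta^k=|(z_k-G(\cdot,u))^+|(X)
\]
and the obstacle $G(X_t,y)$. The generators are $f(\cdot,\tilde u_k)(X)$, and the penalty terms are $p_k\phi_k(\cdot,\tilde u_k)(X)$. Everything is dominated by $w(X)$.

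Conditions (i) and (ii) follow from (P1), (H5) and Step 2. For the convergence at fixed times, note that
\[
E\int_0^\infty e^{-t}|Y^k_t-Y_t|\,dt=\int R_1|\tilde u_k-u|\,d\lambda\to0 .
\]
So, along a subsequence, $Y^k_t\to Y_t$ in $L^1$ for a.e.\ $t$. Since $G(\cdot,\tilde u_k)\vee z_k$ is at most $G(\cdot,\tilde u_k\vee u)+|(z_k-G(\cdot,u))^+|\one$, the penalty terms vanish where (b) requires.

Next we check the regularity of paths. Choose the sets $C_l$ so that $u$ and all $z_k$ are also continuous on them, and so that \eqref{ineq} and the other q.e.\ relations above hold there. Put $\sigma_l=\tau_l\wedge l$. By (P1), $Ew(X_{\sigma_l})\to0$. The maximal inequality then gives $\sup_{t\ge\sigma_l}w(X_t)\to0$ a.s. So almost every path has one of two properties: either $\zeta<\infty$ and the path stays in a single $C_l$ before $\zeta$, or $w(X_t)\to0$ as $t\uparrow\zeta$. Also, on each interval $[0,t]$ with $t<\zeta$ the path stays in some $C_l$.

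It follows that $G(X,\cdot)$ is an obstacle. Moreover, every value and every left limit of the triple $(Y,G(X,\cdot),(\delta^k)_k)$ is either zero or the value of the corresponding functions at a point $x\in\bigcup_lC_l$. By \eqref{ineq} and Dini's lemma, $\|\delta^k\|\to0$.

It remains to prove \eqref{noloop} at such a point $x$, which we omit from the notation. Let $u\le y\le u\vee G(y)$ and $J=\{j:y^j>u^j\}$. As in \eqref{cycle}, for each $j\in J$ there is $i\in A_j\cap J$ with $y^j\le h_{j,i}(y^i)$. We have $y\le\ol u=z_0$. If $y^i\le z^i_k$ for all $i\in J$, then for $j\in J$ and the corresponding $i$,
\[
y^j\le h_{j,i}(y^i)\le h_{j,i}((\Pi z_k)^i)\le z^j_{k+1}.
\]
By induction, $y^j\le z^j\le u^j$ for $j\in J$. Hence $J=\emptyset$.

The increasing process in Proposition \ref{clos} is $A^\nu$, which is continuous. Therefore
\[
\int_0^\zeta(u^j-G^j(\cdot,u))(X_t)\,dA^{\nu^j}_t=0\quad P\text{-a.s.}
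\]
Since $\lambda$ is equivalent to $m$, the Revuz correspondence shows that $\nu^j$ is carried by $\{u^j=G^j(\cdot,u)\}$. As $u^j>\ul u^j-R\theta$ q.e., this set coincides q.e.\ with $\{u^j=H^j(\cdot,u)\}$.
\end{proof}

\subsection{The role of absolute continuity}

Without (H5), Theorem \ref{thC} fails even when there are no obstacles. The obstruction is one of measurability, as in Levy's examples of stochastic games without stationary equilibria \cite{L}.

\begin{example}\label{ex2}
Let $E=\{-1,1\}^{\mathbb Z}$, with the symmetric Bernoulli measure $m$ and the shift $S$. Put $Lu=\frac12u\circ S-u$. The form $(-Lu,v)$ is bounded and coercive on $L^2(m)$, and it is a transient regular non-symmetric Dirichlet form. Here $Rg=\sum_{n\ge0}2^{-n}g\circ S^n$.

Take $N=2$, $\mu=0$ and $A_1=A_2=\emptyset$. Identify $\BR^2$ with $\mathbb C$, and let $|\cdot|$ now denote the modulus. The map $\kappa(v)=v/(1+|v|)$ is a homeomorphism of $\mathbb C$ onto the open unit disc. Put
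\[
\Psi(x,y)=\begin{cases}
\kappa(x_0-\kappa^{-1}(y)),&|y|<1,\\
\varrho e^{i\pi\varrho}y\ \text{ with }\varrho=|y|\wedge2,&|y|\ge1,
\end{cases}
\qquad f(x,y)=y-\tfrac12\Psi(x,y).
\]
Both formulas for $\Psi$ give $-y$ on the unit circle. So $f$ is continuous, and it vanishes for $|y|\ge2$. Conditions (H1)--(H4) hold with $\ol u=-\ul u=(2,2)$.

A solution would satisfy $u\circ S=\Psi(\cdot,u)$ a.e. The sets $\{|u|>1\}$, $\{|u|=1\}$ and $\{|u|<1\}$ would be invariant, so by ergodicity one of them would have full measure.

In the first case $|u\circ S|>|u|$ a.e., although the two sides have the same law. In the second case $u\circ S=-u$. Since $S^2$ is ergodic, $u$ is then constant, and hence zero, which contradicts $|u|=1$. In the third case $v=\kappa^{-1}(u)$ satisfies $v\circ S=x_0-v$, and so
\[
v\circ S^{2n}-v=\sum_{k<n}(x_{2k+1}-x_{2k}).
\]
The laws of the left-hand sides are tight, while those of the right-hand sides are not. Thus \eqref{qvi} has no solution.

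By Theorem \ref{thA}, the associated BSDE does have a solution under $P_m$. That solution cannot be of the form $u(X)$.
\end{example}

\begin{thebibliography}{99}
\bibitem{BG} R.M. Blumenthal, R.K. Getoor, \emph{Markov Processes and Potential Theory}, Academic Press, 1968.
\bibitem{BM} L. Boccardo, F. Murat, Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations, Nonlinear Anal. 19 (1992), 581--597.
\bibitem{BER} R. Buckdahn, H.-J. Engelbert, A. R\u{a}\c{s}canu, On weak solutions of backward stochastic differential equations, Theory Probab. Appl. 49 (2005), 16--50.
\bibitem{CEK} J.-F. Chassagneux, R. Elie, I. Kharroubi, A note on existence and uniqueness for solutions of multidimensional reflected BSDEs, Electron. Commun. Probab. 16 (2011), 120--128.
\bibitem{CR} J.-F. Chassagneux, A. Richou, Obliquely reflected backward stochastic differential equations, arXiv:1710.08989.
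\bibitem{CKV} P. Cheridito, M. Kupper, N. Vogelpoth, Conditional analysis on $\BR^d$, in: \emph{Set Optimization and Applications}, Springer, 2015.
\bibitem{DFH} T. De Angelis, G. Ferrari, S. Hamad\`ene, A note on a new existence result for reflected BSDEs with interconnected obstacles, arXiv:1710.02389.
\bibitem{DM} C. Dellacherie, P.-A. Meyer, \emph{Probabilities and Potential B}, North-Holland, 1982.
\bibitem{EK} N. El Karoui, Les aspects probabilistes du contr\^ole stochastique, Lecture Notes in Math. 876, Springer, 1981.
\bibitem{EPQ} N. El Karoui, S. Peng, M.C. Quenez, Backward stochastic differential equations in finance, Math. Finance 7 (1997), 1--71.
\bibitem{F} P.J. Fitzsimmons, On the quasi-regularity of semi-Dirichlet forms, Potential Anal. 15 (2001), 151--185.
\bibitem{FS} H. F\"ollmer, A. Schied, \emph{Stochastic Finance}, 3rd ed., De Gruyter, 2011.
\bibitem{Ha} S. Hamad\`ene, Multidimensional backward stochastic differential equations with uniformly continuous coefficients, Bernoulli 9 (2003), 517--534.
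\bibitem{HLP} S. Hamad\`ene, J.-P. Lepeltier, S. Peng, BSDEs with continuous coefficients and stochastic differential games, Pitman Res. Notes Math. Ser. 364 (1997), 115--128.
\bibitem{HMN} S. Hamad\`ene, M. Mnif, S. Neffati, Viscosity solutions of systems of PDEs with interconnected obstacles and switching problem without monotonicity condition, arXiv:1802.04747.
\bibitem{HSW} S. Hamad\`ene, H. Shi, Z. Wu, Multidimensional infinite-horizon Markovian backward stochastic differential equations with continuous coefficients and nonzero-sum differential games, arXiv:2610.37141.
\bibitem{HZ} S. Hamad\`ene, J. Zhang, Switching problem and related system of reflected backward SDEs, Stochastic Process. Appl. 120 (2010), 403--426.
\bibitem{HRR} C. Harris, P. Reny, A. Robson, The existence of subgame-perfect equilibrium in continuous games with almost perfect information, Econometrica 63 (1995), 507--544.
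\bibitem{HM} Y. Hu, J. Ma, Nonlinear Feynman--Kac formula and discrete-functional-type BSDEs with continuous coefficients, Stochastic Process. Appl. 112 (2004), 23--51.
\bibitem{HT} Y. Hu, S. Tang, Multi-dimensional BSDE with oblique reflection and optimal switching, Probab. Theory Related Fields 147 (2010), 89--121.
\bibitem{K15} T. Klimsiak, Reflected BSDEs on filtered probability spaces, Stochastic Process. Appl. 125 (2015), 4204--4241.
\bibitem{K16} T. Klimsiak, Right Markov processes and systems of semilinear equations with measure data, arXiv:1503.06403.
\bibitem{K} T. Klimsiak, Systems of quasi-variational inequalities related to the switching problem, arXiv:1609.02221.
\bibitem{KR} T. Klimsiak, A. Rozkosz, Semilinear elliptic equations with measure data and quasi-regular Dirichlet forms, arXiv:1307.0717.
\bibitem{LSM} J.-P. Lepeltier, J. San Mart\'in, Backward stochastic differential equations with continuous coefficient, Statist. Probab. Lett. 32 (1997), 425--430.
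\bibitem{L} Y. Levy, Discounted stochastic games with no stationary Nash equilibrium: two examples, Econometrica 81 (2013), 1973--2007; corrigendum, with A. McLennan, ibid. 83 (2015).
\bibitem{M} M. M\"uller, \"Uber das Fundamentaltheorem in der Theorie der gew\"ohnlichen Differentialgleichungen, Math. Z. 26 (1927), 619--645.
\bibitem{O} Y. Oshima, \emph{Semi-Dirichlet Forms and Markov Processes}, De Gruyter, 2013.
\bibitem{W} S. Wang, Universal existence and generic uniqueness for quadratic BSDE systems in a two-player stochastic differential game, arXiv:2609.29762.
\bibitem{Y} S. Yablo, Paradox without self-reference, Analysis 53 (1993), 251--252.
\end{thebibliography}

\end{document}
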